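\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\DA}{\mathcal{D}(A)}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{\Large\bf A Short Proof of Irreversibility for Interacting
Fleming-Viot Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng, Schmuland, Vaillancourt, and Zhou proved that a system of
Fleming-Viot processes with migration, irreducible mutation, and at
least two types has no reversible measure, whatever the selection and
recombination. We give a short, self-contained proof, based on the
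commutator of two first order operators. It also shows that a system
with migration has a reversible measure exactly when some type is
absorbing.
\end{abstract}

\section{Introduction}

A Fleming-Viot process records the frequencies of the genetic types in
one large population. With parent independent mutation it has a
reversible measure (\cite{Et90}, \cite{Sh90}). Li, Shiga, and Yao
\cite{LSY} showed that, in the absence of recombination, no other
irreducible mutation has this property. Handa \cite{Ha02}
characterized the reversible measures by their quasi-invariance under
exponential tilting, and the associated cocycle identity led to
further proofs in \cite{Ha02} and \cite{SS02}.

Feng, Schmuland, Vaillancourt, and Zhou \cite{FSVZ} considered
countably many populations linked by migration, and proved that then
every irreducible mutation, parent independent or not, rules out
reversibility. Their proof has three stages. First, Handa's
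characterization is extended to the interacting system, which requires
approximating exponentials of integrals along the tilting flow. Next,
the cocycle identity shows that certain colonies carry a single type.
Finally, this is contradicted by applying a full support theorem of
\cite{Ha02} to the marginal law of such a colony. We know of no other
proof in this generality. Special models with two colonies have been
treated by computing stationary moments in \cite{KZH} and \cite{LZ}.

Our proof uses no quasi-invariance, cocycle, or support theorem, and no
result on one-colony processes. Under a reversible measure, each colony
has a first order operator whose range consists of functions of mean
zero. The commutator of two of these operators is multiplication by a
weighted difference of variances, which must therefore vanish.
Differentiating this relation shows that, in a colony that supplies
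migrants, a bounded function of the type has no cumulants beyond the
second, and so is constant. The drift of that colony is then zero, and
testing it on one function shows that the type present there cannot
mutate. The argument occupies Sections 3 and 4. The irreversibility
theorem, and a necessary and sufficient form of it, are read off in
Section 5. The other main result of \cite{FSVZ}, the equivalence of
reversibility and quasi-invariance, is not needed for this, but we give
a short proof of it in the Appendix.

Several ingredients come from earlier work. The tilting and the
integration by parts formula are those of \cite{Ha02} and
\cite[Lemma 3.2]{FSVZ}. The plan of showing that a colony carries one
type and then examining its drift is that of \cite[Section 4]{FSVZ}.
The vanishing of the commutator is a form of Kolmogorov's condition
\cite{Ko37} that the drift of a reversible diffusion have no curl. For
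one colony, Handa derives such a condition from the cocycle identity in
Section 4 of the preprint version of \cite{Ha02}, where logarithmic
Laplace transforms and positivity of the resolvent are also used. The
Appendix uses the idea of analytic vectors \cite{Ne59}. Results of
\cite{FSVZ} are numbered as in its arXiv version.

\section{Model}

We work in the setting of \cite{FSVZ}. The types form a compact metric
space $(E,d)$ and the colonies form a non-empty countable set $I$. A
state is a family $X=(X_\xi)_{\xi\in I}\in M_1(E)^I$ of Borel
probability measures on $E$, and $M_1(E)^I$ carries the product of the
weak topologies. We write $\la\mu,f\ra=\int f\,d\mu$ and
\[
\Cov_\mu(f,g):=\la\mu,fg\ra-\la\mu,f\ra\la\mu,g\ra,
\]
and $\|\cdot\|$ is the supremum norm.

Migration is described by numbers $a(\xi,\zeta)\geq0$ with
\begin{equation}\label{mig}
a(\xi,\xi)=0,\qquad \sum_{\zeta\in I}a(\xi,\zeta)=1.
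\end{equation}
Mutation is described by the generator $A$ of a conservative Feller
semigroup $(P_t)$ on $C(E)$, with transition probabilities
$P_t(x,dy)$. Its domain $\DA$ is dense in $C(E)$, and $A1=0$. For
$c>0$, the map $c-A:\DA\to C(E)$ is a bijection with the bounded
inverse
\[
G_cg:=\int_0^\infty e^{-ct}P_tg\,dt;
\]
see \cite[Chapter 1]{EK86}. Selection and recombination are described
by a bounded symmetric Borel function $V$ on $E^2$ and a probability
kernel $\eta(x,y;dz)$, through the signed measures
\begin{align*}
S(\mu)(dz)&:=\big(\la\mu,V(z,\cdot)\ra-\la\mu\otimes\mu,V\ra\big)\,\mu(dz),\\
R(\mu)(dz)&:=\iint\eta(x,y;dz)\,\mu(dx)\mu(dy)-\mu(dz).
\end{align*}

Fix rates $s,r,\rho\geq0$. For $\xi\in I$ and $f\in\DA$, the drift of
$\la X_\xi,f\ra$ is
\begin{equation}\label{drift}
b_{\xi,f}(X):=\la X_\xi,Af\ra+\la sS(X_\xi)+rR(X_\xi),f\ra
+\rho\sum_{\zeta\in I}a(\xi,\zeta)\la X_\zeta-X_\xi,f\ra.
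\end{equation}
Let $\cA$ be the linear span of the products
$\Phi=\prod_{i=1}^n\la X_{\xi_i},f_i\ra$ with $f_i\in\DA$. For such a
product, let $\Phi_i$ be the result of omitting the $i$th factor, and
$\Phi_{ij}$ the result of omitting the $i$th and $j$th. The generator
$\cL=\cL_{s,r,\rho}$ of the system acts on $\cA$ by
\begin{equation}\label{gen}
\cL\Phi=\sum_i b_{\xi_i,f_i}\Phi_i
+\sum_{i<j:\ \xi_i=\xi_j}\Cov_{X_{\xi_i}}(f_i,f_j)\,\Phi_{ij}.
\end{equation}
In particular, $1\in\cA$ and $\cL1=0$.

\section{Integration by parts and the commutator identity}

Throughout, $\Pi$ is a Borel probability measure on $M_1(E)^I$. The
expectation $\EE$ and the words ``almost surely'' refer to $\Pi$.

\begin{definition}
The measure $\Pi$ is reversible if
$\EE[\Phi\,\cL\Psi]=\EE[\Psi\,\cL\Phi]$ for all $\Phi,\Psi\in\cA$.
\end{definition}

We need an algebra of test functions that contains the drifts. For
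$\pi=(\xi_1,\dots,\xi_n)\in I^n$, put
$X_\pi:=X_{\xi_1}\otimes\cdots\otimes X_{\xi_n}$. If $h$ is a bounded
Borel function on $E^n$, call $\la X_\pi,h\ra$ a {\it monomial} of
degree $n$. Let $\cP$ consist of the countable sums
$\sum_k\la X_{\pi_k},h_k\ra$ of monomials with bounded degrees and
$\sum_k\|h_k\|<\infty$. This is an algebra of bounded Borel functions,
and it contains $\cA$ and every $b_{\xi,f}$.

For $\xi\in I$ and $f\in\DA$, the {\it tilts}
\[
X_\xi\longmapsto \frac{e^{tf}X_\xi}{\la X_\xi,e^{tf}\ra},\qquad t\in\mathbb R,
\]
with the other colonies held fixed, form a one-parameter group. Let
$D_{\xi,f}$ denote differentiation along this group at $t=0$. Then
\begin{equation}\label{D}
D_{\xi,f}\la X_\pi,h\ra=\int_{E^n}h(u)
\sum_{i:\ \xi_i=\xi}\big(f(u_i)-\la X_\xi,f\ra\big)\,X_\pi(du).
\end{equation}
This is a monomial of degree $n+1$ whose kernel is bounded by
$2n\|f\|\|h\|$. Hence the sums in $\cP$ can be differentiated term by
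term, and $D_{\xi,f}$ maps $\cP$ into itself. So does the operator
\[
T_{\xi,f}\Phi:=D_{\xi,f}\Phi+2b_{\xi,f}\Phi.
\]
When $f$ is fixed we write $b_\xi$, $D_\xi$, $T_\xi$, and put
$v_\xi:=\Cov_{X_\xi}(f,f)$. The product rule gives
\begin{equation}\label{prod}
T_\xi(\Phi\Psi)=\Phi\,T_\xi\Psi+\Psi\,D_\xi\Phi.
\end{equation}

\begin{lemma}\label{ibp}
Let $\Pi$ be reversible, $\xi\in I$, and $f\in\DA$.
\begin{itemize}
\item[(a)] $\EE[T_\xi\Phi]=0$ for every $\Phi\in\cP$.
\item[(b)] If $W\in\cP$ vanishes almost surely, then so does $D_\xi W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $m:=\la X_\xi,f\ra$, so that $\cL m=b_\xi$. For $\Phi\in\cA$,
formulas \eqref{gen} and \eqref{D} give
$\cL(m\Phi)=m\,\cL\Phi+b_\xi\Phi+D_\xi\Phi$, that is,
\[
T_\xi\Phi=\cL(m\Phi)+(\Phi\,\cL m-m\,\cL\Phi).
\]
Both terms have mean zero, by reversibility and $\cL1=0$.

Now fix $\pi\in I^n$. By \eqref{D}, the map
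$h\mapsto\EE[T_\xi\la X_\pi,h\ra]$ is integration against a finite
signed Borel measure on $E^n$. We have just seen that it annihilates
the functions $f_1(u_1)\cdots f_n(u_n)$ with $f_i\in\DA$. Their span is
dense in $C(E^n)$, so the measure is zero. This proves (a) for
monomials, and uniform convergence extends it to $\cP$.

(b) With $\Psi:=D_\xi W$, part (a) and \eqref{prod} give
\[
0=\EE[T_\xi(W\Psi)]=\EE[W\,T_\xi\Psi]+\EE[\Psi^2]=\EE[\Psi^2].\qedhere
\]
\end{proof}

\begin{lemma}\label{comm}
For $f\in\DA$, distinct colonies $\xi,\zeta$, and $\Phi\in\cP$,
\begin{equation}\label{commid}
T_\xi T_\zeta\Phi-T_\zeta T_\xi\Phi
=2\rho\,\big(a(\zeta,\xi)v_\xi-a(\xi,\zeta)v_\zeta\big)\,\Phi.
\end{equation}
\end{lemma}

\begin{proof}
The factor that $D_\xi$ inserts under the integral in \eqref{D} does
not depend on $X_\zeta$, and vice versa. Applying $D_\xi$ and $D_\zeta$
in either order inserts both factors, so these operators commute. The
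left side of \eqref{commid} therefore equals
$2(D_\xi b_\zeta-D_\zeta b_\xi)\Phi$. The only term of $b_\zeta$ that
involves $X_\xi$ is $\rho\,a(\zeta,\xi)\la X_\xi,f\ra$. Hence
$D_\xi b_\zeta=\rho\,a(\zeta,\xi)v_\xi$, and likewise
$D_\zeta b_\xi=\rho\,a(\xi,\zeta)v_\zeta$.
\end{proof}

\section{Consequences of the commutator identity}

Let $\hat I$ be the set of colonies $\xi$ such that $a(\zeta,\xi)>0$
for some $\zeta$. By \eqref{mig}, there is at least one such colony,
and necessarily $\zeta\neq\xi$.

\begin{lemma}\label{vanish}
Let $\rho>0$, let $\Pi$ be reversible, and let $\xi\in\hat I$. For each
$f\in\DA$ we have $v_\xi=0$ and $b_\xi=0$ almost surely.
\end{lemma}

\begin{proof}
Choose $\zeta$ with $a(\zeta,\xi)>0$, and put
$W:=a(\zeta,\xi)v_\xi-a(\xi,\zeta)v_\zeta\in\cP$. The left side of
\eqref{commid} has mean zero by Lemma \ref{ibp}(a). Taking $\Phi=W$
gives $\EE[W^2]=0$. Since $D_\xi v_\zeta=0$, repeated use of Lemma
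\ref{ibp}(b) shows that, for almost every $X$,
\[
D_\xi^{\,n}v_\xi(X)=0\qquad\text{for all }n\geq1.
\]

Fix such an $X$, and consider the real analytic function
$K(t):=\log\la X_\xi,e^{tf}\ra$ on $\mathbb R$. The variance of $f$
under the tilted measure is $K''(t)$, so
$K^{(n+2)}(0)=D_\xi^{\,n}v_\xi(X)=0$ for $n\geq1$. Thus $K$ is a
polynomial of degree at most two. As $|K(t)|\leq|t|\,\|f\|$, we
conclude that $v_\xi(X)=K''(0)=0$.

When $v_\xi(X)=0$, the function $f$ is constant $X_\xi$-almost
everywhere, and the tilts do not move $X$. Hence $D_\xi b_\xi=0$ almost
surely, and $0=\EE[T_\xi b_\xi]=2\,\EE[b_\xi^2]$.
\end{proof}

Call a type $x\in E$ {\it absorbing} if $P_t(x,\cdot)=\delta_x$ for all
$t\geq0$ and, in case $r>0$, also $\eta(x,x;\cdot)=\delta_x$.

\begin{lemma}\label{absorb}
Let $\rho>0$, let $\Pi$ be reversible, and let $\xi\in\hat I$. For
almost every $X$ there is an absorbing type $x$ such that
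$X_\xi=\delta_x$, and $X_\zeta=\delta_x$ whenever $a(\xi,\zeta)>0$.
\end{lemma}

\begin{proof}
Put $c:=r+\rho$. Apply Lemma \ref{vanish} to $f=G_cg$, with $g$ in a
countable dense subset of $C(E)$. Both $f$ and $Af=cf-g$ depend
continuously on $g$, so almost every $X$ satisfies
\[
\Cov_{X_\xi}(f,f)=0\quad\text{and}\quad b_{\xi,f}(X)=0
\qquad\text{for all }f\in\DA.
\]
Fix such an $X$. Since $\DA$ is dense, the first equation gives
$X_\xi=\delta_x$ for some $x\in E$. Since $S(\delta_x)=0$ and
$R(\delta_x)=\eta(x,x;\cdot)-\delta_x$, the second becomes
\[
(c-A)f(x)=c\la\nu,f\ra,\qquad\text{where}\quad
\nu:=\frac rc\,\eta(x,x;\cdot)+\frac\rho c\sum_\zeta a(\xi,\zeta)X_\zeta\in M_1(E).
\]
Take $f=G_cg$ with $g:=d(x,\cdot)$. The left side is $g(x)=0$, so
\[
\int_E\int_0^\infty e^{-ct}P_tg(y)\,dt\,\nu(dy)=0.
\]
The function $t\mapsto P_tg(y)$ is continuous and non-negative, so for
$\nu$-almost every $y$ it vanishes for all $t\geq0$. At $t=0$ this says
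that $y=x$. Therefore $\nu=\delta_x$, and $P_tg(x)=0$ for all $t$,
which means that $P_t(x,\cdot)=\delta_x$. Finally, $\nu=\delta_x$
forces every probability measure that has positive weight in the
mixture $\nu$ to equal $\delta_x$.
\end{proof}

\section{Reversibility}

\begin{definition}
The mutation operator $A$ is irreducible if $\sup_{t>0}P_tg(x)>0$
whenever $x\in E$ and $g\in C(E)$ is non-negative and not identically
zero.
\end{definition}

The following is Theorem 5.2 of \cite{FSVZ}.

\begin{theorem}\label{main}
Let $\rho>0$ and $s,r\geq0$. If $E$ has at least two points and $A$ is
irreducible, then $\cL_{s,r,\rho}$ has no reversible measure.
\end{theorem}

\begin{proof}
If a reversible measure existed, Lemma \ref{absorb} would provide an
absorbing type $x$. The function $g=d(x,\cdot)$ is continuous,
non-negative, and not identically zero, yet $P_tg(x)=0$ for all $t$.
This contradicts irreducibility.
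\end{proof}

The same lemma settles the question for arbitrary mutation. Let
$\Delta^*$ be the set of states $(\delta_{x_\xi})_{\xi\in I}$ in which
every $x_\xi$ is absorbing and $x_\xi=x_\zeta$ whenever
$a(\xi,\zeta)>0$.

\begin{theorem}\label{sharp}
Let $\rho>0$. A reversible measure exists if and only if there is an
absorbing type. If $\hat I=I$, then $\Pi$ is reversible if and only if
it is concentrated on $\Delta^*$.
\end{theorem}

\begin{proof}
Both conditions are necessary by Lemma \ref{absorb}. At a state in
$\Delta^*$, all drifts and covariances in \eqref{gen} vanish, so every
measure concentrated on $\Delta^*$ is reversible. If $x$ is absorbing,
then $\Delta^*$ contains the state with $X_\xi=\delta_x$ for all $\xi$.
\end{proof}

Without mutation and recombination every type is absorbing, and the
second assertion reduces to Theorem 5.3 of \cite{FSVZ}.

\section{Examples}

In both examples $\rho>0$ and $r=0$, and the selection is arbitrary.

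\medskip\noindent
{\bf Example 1.} (Two types; compare \cite{SU86}.) Let $E=\{0,1\}$, and
let type $i$ mutate to the other type at rate $\theta_i$. Type $i$ is
absorbing exactly when $\theta_i=0$. By Theorem \ref{sharp}, a
reversible measure exists if and only if $\theta_0\theta_1=0$.

\medskip\noindent
{\bf Example 2.} (No mutation; compare \cite{DGV}.) Let $A=0$, let $I$
be a countable abelian group, and let $a$ be the kernel of a random
walk whose steps generate $I$. Then $\hat I=I$, and the reversible
measures are the mixtures of the states in which a single type occupies
every colony.

\medskip
In particular, the dimension and recurrence conditions that appear in
\cite[Section 6]{FSVZ} are not needed for the existence of a reversible
measure.

\section{Appendix}

Here we deduce Theorems 3.1 and 3.2 of \cite{FSVZ} from the calculus of
Section~3. They hold for all $s,r,\rho\geq0$ and were not used above.

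Let $\DA_0^I$ be the set of families $\ff=(f_\xi)_{\xi\in I}$ in $\DA$
with only finitely many non-zero members. For such a family, let
$S_\ff X$ be the state with coordinates
$e^{f_\xi}X_\xi/\la X_\xi,e^{f_\xi}\ra$, and put
\[
b_\ff:=\sum_\xi b_{\xi,f_\xi},\qquad
T_\ff:=\sum_\xi T_{\xi,f_\xi},\qquad
\Lambda(\ff,X):=2\int_0^1b_\ff(S_{w\ff}X)\,dw.
\]

\begin{theorem}
The measure $\Pi$ is reversible if and only if it is quasi-invariant
with cocycle $\Lambda$, that is,
\begin{equation}\label{qi}
\Pi(S_\ff B)=\int_Be^{\Lambda(\ff,X)}\,\Pi(dX)
\end{equation}
for every $\ff\in\DA_0^I$ and every Borel set $B\subseteq M_1(E)^I$.
\end{theorem}

\begin{proof}
Fix $\ff$. For $\Phi\in\cP$ and $t\in\mathbb R$, put
\[
U_t\Phi(X):=\Phi(S_{t\ff}X)\,e^{\Lambda(t\ff,X)}
=\Phi(S_{t\ff}X)\exp\Big(2\int_0^tb_\ff(S_{w\ff}X)\,dw\Big).
\]
The map $S_\ff$ is a homeomorphism, and $\cA$ is measure determining by
the Stone-Weierstrass theorem. Hence \eqref{qi} holds for all $B$ if
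and only if $\EE[U_1\Phi]=\EE[\Phi]$ for all $\Phi\in\cP$.
Differentiating monomials as in \eqref{D}, we obtain
\begin{equation}\label{flow}
\frac{d}{dt}U_t\Phi=U_tT_\ff\Phi.
\end{equation}

Suppose that $\Pi$ is reversible. For complex $z$ in the strip
$|\mathrm{Im}\,z|\max_\xi\|f_\xi\|<1$, the inequality $\cos1>1/2$ gives
\[
\mathrm{Re}\,\la X_\xi,e^{zf_\xi}\ra\geq\tfrac12\la X_\xi,|e^{zf_\xi}|\ra>0.
\]
The coordinates of $S_{z\ff}X$ are therefore well-defined complex
measures of total variation at most $2$. A monomial $\la X_\pi,h\ra$ of
degree $n$, evaluated at $S_{z\ff}X$, is holomorphic in $z$ and bounded
by $2^n\|h\|$. Summing over the monomials of $\Phi$ and of $b_\ff$, we
see that $U_t\Phi(X)$ has a holomorphic extension to the strip, bounded
on compact sets uniformly in $X$. So $Z(z):=\EE[U_z\Phi]$ is
holomorphic there and can be differentiated under the expectation. By
\eqref{flow} and Lemma \ref{ibp}(a),
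\[
Z^{(n)}(0)=\EE[T_\ff^{\,n}\Phi]=0,\qquad n\geq1.
\]
Thus $Z(1)=Z(0)$, which proves \eqref{qi}.

Conversely, \eqref{qi} applied to $t\ff$ shows that $\EE[U_t\Phi]$ does
not depend on $t$. Differentiating at $t=0$ gives
$\EE[T_{\xi,f}\Phi]=0$ for all $\xi\in I$, $f\in\DA$, and $\Phi\in\cP$.
Take products $\Phi=\prod_i\la X_{\xi_i},f_i\ra$ and
$\Psi=\prod_j\la X_{\zeta_j},g_j\ra$ with $f_i,g_j\in\DA$. Formula
\eqref{gen} can be written as
$\cL\Phi=\frac12\sum_iT_{\xi_i,f_i}\Phi_i$, so \eqref{prod} yields
\[
\EE[\Psi\,\cL\Phi]=-\frac12\sum_i\EE[\Phi_i\,D_{\xi_i,f_i}\Psi]
=-\frac12\sum_{i,j:\ \xi_i=\zeta_j}
\EE\big[\Phi_i\Psi_j\Cov_{X_{\xi_i}}(f_i,g_j)\big].
\]
The last expression is symmetric in $\Phi$ and $\Psi$, so $\Pi$ is
reversible.
\end{proof}

\end{document}
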